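\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\vxi}{{\boldsymbol\xi}}
\newcommand{\vZ}{\mathbf Z}
\newcommand{\vf}{\mathbf f}
\newcommand{\vy}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}

\title{Optimal concentration of the prediction error of convex penalized
least squares estimators for every noise distribution}
\author{Claude}
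\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec and Tsybakov proved that, under Gaussian noise, the prediction error of
a least squares estimator with any convex penalty has subgaussian deviations
from its median. We solve the same problem for i.i.d.\ noise with an arbitrary
distribution, without any moment or regularity assumption. For each
distribution, sample size, bound on the median and confidence level, we find
the largest possible deviation up to absolute constants. It is the sum of a
tail term and of the best constant in a one-dimensional Hardy-type inequality.
As a consequence, the Gaussian form of the bound holds in all dimensions if and
only if the noise satisfies Talagrand's transport inequality. For Rademacher
noise it fails by a factor $n^{1/4}$, already for the LASSO. We also obtain the
exact rates for bounded and for subgaussian noise, and a two-sided estimate of
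the Euclidean concentration function of any i.i.d.\ vector.
\end{abstract}

\section{Introduction}

Consider the model $\vy=\vf+\vxi$, where $\vf\in\R^n$ is unknown and the
coordinates $\xi_1,\dots,\xi_n$ of $\vxi$ are i.i.d.\ with an arbitrary law
$\mu$ on $\R$. Given a design matrix $\X\in\R^{n\times p}$ and a proper convex
penalty $F:\R^p\to[0,+\infty]$, let
\begin{equation}\label{eq:est}
 \hat\beta\in\argmin_{\beta\in\R^p}\left(\|\vy-\X\beta\|^2+2F(\beta)\right).
\end{equation}
Here $|\cdot|$ is the Euclidean norm, $\|\cdot\|=|\cdot|/\sqrt n$, and the
minimum is assumed to be attained for all $\vy$. We study the unscaled
prediction error $\cE=|\X\hat\beta-\vf|$. For $R\ge0$ and $\delta>0$, let
$\cD(R,\delta)$ be the smallest $D\ge0$ such that the implication
\begin{equation}\label{eq:D}
 \Pro(\cE\le R)\ge1/2\quad\Longrightarrow\quad\Pro(\cE>R+D)\le\delta
\end{equation}
holds for all $p$, $\X$, $\vf$ and $F$. This quantity depends on $\mu$ and $n$.
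It is the price of turning a bound valid with probability $1/2$ into a bound at
confidence level $1-\delta$.

The main theorem of Bellec and Tsybakov \cite[Theorem 1]{BT} gives
$\cD(R,e^{-x})\le\sigma\sqrt{2x}$ when $\mu=\mathcal N(0,\sigma^2)$. A version
centered at the mean is due to van de Geer and Wainwright \cite{vdGW}. The
proofs use only that $\cE$ is a Lipschitz function of $\vxi$, so they apply
whenever all Lipschitz functions of the noise concentrate. Assumptions of this
kind appear in \cite{KPR} and, in the form of a Poincar\'e inequality, in
\cite{Shang}. The earlier argument of Chatterjee \cite{Chatterjee} gives
deviations of order $\sqrt R$. As noted in \cite[Remark 1]{KRG}, it needs only
the concentration of convex Lipschitz functions, so it covers bounded noise;
related bounds are in \cite{vdGW,Saumard}. Since $\cE$ is in general not convex
in $\vxi$, these results do not tell whether the Gaussian bound survives even
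for Rademacher noise.

In this paper we determine $\cD$ for every $\mu$. Section~\ref{s:not} defines a
quantity $\Delta(R,\delta)$ in terms of $\mu$ and $n$, and
Theorems~\ref{th:upper} and~\ref{th:lower} show that, for an absolute constant
$C$,
\begin{equation}\label{eq:main}
 C^{-1}\,\cD(R,C\delta)\ \le\ \Delta(R,\delta)\ \le\ C\,\cD(R,\delta/C)
 \qquad\text{for all }\mu,\ n\ge1,\ R\ge0,\ \delta\in(0,1).
\end{equation}
The lower bound holds for each individual law, not only for the worst law in a
class. We make no attempt to optimize $C$; for Gaussian noise,
\eqref{eq:main} recovers the result of \cite{BT} only up to constants. For
Rademacher noise, \eqref{eq:main} gives deviations of order
$\sqrt x+x^{1/4}\min(R,\sqrt n)^{1/2}$ at level $e^{-x}$, so that the term
$\sqrt R$ cannot be removed.

The extreme cases $R=0$ and $R=\infty$ of \eqref{eq:main} describe the
concentration function of $\mu^{\otimes n}$ for convex sets and for all sets,
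respectively. For these two functions, the dimension-free regime was
characterized in \cite{GRSST} and in \cite{Gozlan09,Gozlan12}.
Dimension-dependent bounds are known for particular classes, such as
subgaussian laws in the convex case \cite{HT} and regular heavy-tailed laws
\cite{BCR,Feng}. We are not aware of an earlier two-sided estimate for an
arbitrary law, even in these extreme cases.

\section{Notation}\label{s:not}

The letters $C,c$ denote positive absolute constants that may change from line
to line, and $e_i$ are the canonical basis vectors. We write $\E[Y;A]$ for the
integral of $Y$ over the event $A$, and $\Ent(Y)=\E Y\log Y-\E Y\log\E Y$.

A \emph{proximal map} is a map $T(z)=\argmin_u(|z-u|^2/2+G(u))$, where $G$ is a
closed proper convex function on $\R^n$. By Moreau's theorem \cite{Moreau},
proximal maps are exactly the $1$-Lipschitz gradients of convex functions. If
the domain of $G$ meets the ball $\{|u|\le r\}$, we set
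\[
 \varphi_r(z)=\max_{|u|\le r}\left(\langle z,u\rangle-|u|^2/2-G(u)\right).
\]
The maximizer $T_r(z)=\nabla\varphi_r(z)$ is again a proximal map. It equals
$T(z)$ if $|T(z)|\le r$, and it has norm $r$ otherwise.

\begin{lemma}\label{l:prox}
The value of $\cD(R,\delta)$ does not change if $\cE$ in \eqref{eq:D} ranges
over the variables $|T(\vxi)|$, where $T$ is any proximal map.
\end{lemma}
\begin{proof}
For the estimator \eqref{eq:est} we have $\X\hat\beta-\vf=T(\vxi)$, where $G$
is the closure of the convex function
$u\mapsto n\inf\{F(\beta):\X\beta=\vf+u\}$. Conversely, given $G$ and a large
$r$, take $\X=I$ and $\vf=0$. Let $nF=G-\min_{|u|\le r}G(u)$ on the ball of
radius $r$ and $F=+\infty$ outside. Then $\cE=\min(|T(\vxi)|,r)$.
\end{proof}

Proximal maps are preserved by translations of the argument. Hence we may and
do assume that $0$ is a median of $\mu$, that is, $\Pro(\pm\xi_1>0)\le1/2$.
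Fix $\delta\in(0,1)$ and put
\[
 k=\left\lceil\frac{\log(1/\delta)}{50}\right\rceil,\qquad
 t_m^\pm=\min\{t\ge0:\Pro(\pm\xi_1>t)\le k/m\},\qquad J_m=[-t_m^-,t_m^+].
\]
The \emph{tail term} is
\[
 M(\delta)=\max_{1\le m\le n}\ \min\{t\ge0:\Pro(W_m>t)\le\delta\},
 \qquad\text{where }W_m^2=\sum_{i=1}^m\dist(\xi_i,J_m)^2 .
\]
On average, at most $2k$ terms of this sum are nonzero. Let $Z_i$ be the point
of $J_n$ closest to $\xi_i$, and write $\vZ=(Z_1,\dots,Z_n)$, $Z=Z_1$. Thus
$|\vxi-\vZ|=W_n$. For a Lipschitz function $w:\R\to[0,\infty)$ set
\[
 h_w(z)=\int_0^zw(t)\,dt,\qquad v_w(z)=\int_0^z|w'(t)|\,dt .
\]
The \emph{Hardy term} $\Gamma(R,\delta)$ is the infimum of all $D>0$ such that,
for every such $w$,
\begin{equation}\label{eq:hardy}
 k\,\E h_w(Z)^2\le D^2\,\E w(Z)^2+\frac{D^4}{R^2+D^2}\,\E v_w(Z)^2
 +\frac{D^4}{n}\,\|w'\|_\infty^2 .
\end{equation}
The right hand side is nondecreasing in $D$. With its first term alone,
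\eqref{eq:hardy} would be a Poincar\'e inequality; the other two terms allow
for gaps in the support of $\mu$. Finally,
\[
 \Delta(R,\delta)=M(\delta)+\Gamma(R,\delta).
\]
We often omit the arguments. If $\vxi$ and $R$ are multiplied by a positive
number, so are $M$, $\Gamma$ and $\cD$.

It is enough to prove Theorems~\ref{th:upper} and~\ref{th:lower} for
$\delta\le e^{-50}$. Indeed, for larger $\delta$ the first is trivial once
$C\ge e^{50}$, and the second follows from
$\Delta(R,\delta)\le\Delta(R,e^{-50})$. In the lemmas and propositions of
Sections~\ref{s:upper} and~\ref{s:lower} we therefore assume that
$\delta\le e^{-50}$, so that
\begin{equation}\label{eq:k}
 e^{-50}\delta\le e^{-50k}\le\delta\le e^{-25k}.
\end{equation}

\section{The prediction error concentrates for every noise distribution}
\label{s:upper}

The proof of the upper bound has three steps. We first show that the truncated
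variable $Z$ always has regular tails at the scale $M/\sqrt k$. We then derive
an entropy inequality on the line, and apply it to a smooth function that
separates two level sets of the error. Condition \eqref{eq:tail} below is a
variant of the tail conditions of \cite{Gozlan12,GRSST}.

\begin{lemma}\label{l:tail}
Let $b>M/\sqrt k$. For all $t\ge0$ and $y\ge1$,
\begin{equation}\label{eq:tail}
 \Pro(\pm Z>t+by)\le e^{-4\min(y^2,\,y\sqrt k)}\,\Pro(\pm Z>t).
\end{equation}
If $\psi\ge0$ is nondecreasing on $[0,\infty)$ and nonincreasing on
$(-\infty,0]$, then
\begin{equation}\label{eq:mono}
 \E\Big(\int_0^Z\psi\Big)^2\le2b^2\,\E\psi(Z)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:GM}
 \Gamma\le3M+2\sqrt{RM}.
\end{equation}
\end{lemma}
\begin{proof}
We prove \eqref{eq:tail} for the plus sign, and may assume that
$q=\Pro(Z>t)>0$. Then $t<t_n^+$ and $q=\Pro(\xi_1>t)\in(k/n,1/2]$. The integer
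$m=\lfloor k/q\rfloor$ satisfies $2k\le m\le n$, $m\ge k/(2q)$ and
$t_m^+\le t$. Let $j\in\{1,\dots,k\}$ and $q'=\Pro(\xi_1>t+M/\sqrt j)$. Split
$\{1,\dots,m\}$ into $j$ blocks of size at least $m/(2j)$. If every block
contains some $\xi_i>t+M/\sqrt j$, then $W_m>M$. Hence
\[
 \big(1-e^{-mq'/(2j)}\big)^j\le\delta\le e^{-25k}.
\]
This gives $mq'/(2j)\le2e^{-25k/j}$, and so
$q'\le8qe^{-25k/j}\le qe^{-16k/j}$. For $1\le y\le\sqrt k$, the choice
$j=\lceil k/y^2\rceil$ yields $\Pro(Z>t+by)\le e^{-8y^2}q$. For $y>\sqrt k$,
apply the case $y=\sqrt k$ successively $\lfloor y/\sqrt k\rfloor$ times.

Next, let $\Psi(z)=\int_0^{z_+}\psi$. We have $\Psi(Z)\le\Psi(Z-b)+b\psi(Z)$ on
$\{Z>0\}$, and $\E\Psi(Z-b)^2\le e^{-4}\E\Psi(Z)^2$ by \eqref{eq:tail}. The
triangle inequality in $L^2$ gives
$\E\Psi(Z)^2\le2b^2\E[\psi(Z)^2;Z>0]$. The negative half-line is treated in the
same way, and \eqref{eq:mono} follows.

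Finally, let $\psi(z)$ be the maximum of $w$ between $0$ and $z$. Since
$\psi\le w+|v_w|$, inequality \eqref{eq:mono} gives
$k\E h_w(Z)^2\le4M^2(\E w(Z)^2+\E v_w(Z)^2)$ when $b\downarrow M/\sqrt k$. If
$D>3M+2\sqrt{RM}$, then $D^2\ge4M^2$ and $D^4\ge4M^2(R^2+D^2)$. This proves
\eqref{eq:GM}.
\end{proof}

The next lemma is a logarithmic Sobolev inequality with remainder terms, for
functions with a small second derivative. The idea of restricting this
inequality to such functions comes from Gozlan, Roberto and Samson \cite{GRS}.
In the lemma and its proof, all functions under an expectation are evaluated
at $Z$.

\begin{lemma}\label{l:ent}
Assume that \eqref{eq:tail} holds with $b=1$ and that, for some
$\alpha,\gamma\ge0$ and all Lipschitz $w\ge0$,
\begin{equation}\label{eq:H}
 \E h_w^2\le\E w^2+\alpha\,\E v_w^2+\gamma\|w'\|_\infty^2 .
\end{equation}
Let $g:\R\to\R$ have an $\epsilon$-Lipschitz derivative, where
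$\epsilon\le1/8$. Assume that $|g'|\le\sqrt k$ and $g'=u_1-u_2$ with $u_1,u_2$
nondecreasing. Then
\[
 \Ent(e^{g})\le
 C\,\E\left[\left(g'^2+\alpha(u_1^2+u_2^2)+\gamma\epsilon^2\right)e^g\right].
\]
\end{lemma}
\begin{proof}
We may assume that $g(0)=0$. Put $Q=\E[g'^2e^g]$ and $\Lambda(a)=ae^a-e^a+1$.
Then $\Ent(e^g)\le\E\Lambda(g)$. Also, $\Lambda(a)\le a^2$ for $|a|\le1$ and
$\Lambda(a)\le1+a_+e^a$ for all $a$. By \eqref{eq:tail}, for $s\ge0$,
\begin{equation}\label{eq:near}
 \Pro(s<\pm Z\le s+1)\ge\tfrac12\Pro(\pm Z>s),\qquad
 \Pro(0\le\pm Z\le1)\ge\tfrac14 .
\end{equation}
If $|g'(0)|>1/4$, set $I=\{0\}$. Otherwise, let $I$ be the largest interval
containing $0$ on which $|g|\le1$ and $|g'|\le1/4$. Let $\pi=\Pro(Z\notin I)$.

Suppose that $I$ has a finite right endpoint $s$, and let $z=s+y$ with $y>0$.
Then
\[
 g(z)\le1+yg'(z)+\epsilon y^2/2\le g'(z)^2+1+y^2/2
 \qquad\text{and}\qquad g(z)\le1+y\sqrt k .
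\]
So either $g(z)\le2g'(z)^2$ or $g(z)\le2+\min(y^2,y\sqrt k)$. In both cases,
\[
 \Lambda(g(z))\le1+2g'(z)^2e^{g(z)}+e^{4+2\min(y^2,y\sqrt k)} .
\]
By \eqref{eq:tail}, the integral of the last term over $\{Z>s\}$ is at most
$C\Pro(Z>s)$. The same argument applies to the left of $I$. Therefore
\begin{equation}\label{eq:N}
 \Ent(e^g)\le2Q+CN,\qquad\text{where }N=\E[g^2;Z\in I]+\pi\le1 .
\end{equation}
If $|g'(0)|>1/4$, then $|g'|\ge1/8$ and $g\ge0$ on $[0,1]$ or on $[-1,0]$. Thus
$Q\ge1/256$, and the lemma follows from \eqref{eq:N}.

Let now $|g'(0)|\le1/4$. Note that $|g|\le2$ on $I^+=I+[-1,1]$. Define
$w=|g'|$ on $I$, and extend it to $\R$ continuously by constants. Then
$|h_w|\ge|g|$ on $I$. At a finite right endpoint $s$ there are two
possibilities. If $|g(s)|=1$, then $h_w\ge1$ on $(s,\infty)$. If
$|g'(s)|=1/4$, then $|g'|\ge1/8$ on $[s,s+1]$, and $\Pro(Z>s)\le CQ$ by
\eqref{eq:near}. The left endpoint is similar. Hence $N\le\E h_w^2+CQ$. Since
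$\E w^2\le eQ+\pi/16$, inequality \eqref{eq:H} gives
\[
 N\le C\left(Q+\alpha\,\E v_w^2+\gamma\epsilon^2\right).
\]
The function $v_w$ is constant on each side of $I$, so \eqref{eq:near} implies
$\E v_w^2\le2\E[v_w^2;Z\in I^+]$. Next,
$|v_w(z)|\le\sum_{j=1}^2|u_j(z)-u_j(0)|$. By monotonicity, $|u_j|\ge|u_j(0)|$
on $[0,1]$ or on $[-1,0]$, whence $u_j(0)^2\le4\E[u_j^2;Z\in I^+]$. It follows
that $\E v_w^2\le C\E[(u_1^2+u_2^2)e^g]$. Finally, $\E e^g\ge e^{-2}/4$.
Substituting these bounds in \eqref{eq:N} completes the proof.
\end{proof}

We now pass to dimension $n$. Comparing the problems constrained to two balls
is the device of Chatterjee \cite{Chatterjee}. He controls the two optimal
values separately, whereas we work with their difference, whose gradient is
much smaller.

\begin{proposition}\label{p:two}
There is an absolute constant $K$ such that, for every proximal map $T$, every
$B>\Delta$ and every $r\in[0,R+B]$,
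\[
 \Pro(|T(\vZ)|\le r)\ \Pro(|T(\vZ)|\ge r+KB)\le\delta .
\]
\end{proposition}
\begin{proof}
Rescale so that $B=\sqrt k$. Then \eqref{eq:tail} holds with $b=1$, and
\eqref{eq:H} holds with $\alpha=k/(R^2+k)$ and $\gamma=k/n$. Let $K\ge24$ and
$D=K\sqrt k$. We may assume that $\{|T|\le r\}$ is nonempty, so that
$H_0=\varphi_{r+D}-\varphi_r$ is defined. The function maximized in
$\varphi_{r+D}$ is $1$-strongly concave. Hence
\[
 H_0\ge\tfrac12|T_{r+D}-T_r|^2=\tfrac12|\nabla H_0|^2 .
\]
In particular, $H_0\ge D^2/2$ on $\{|T|\ge r+D\}$, while $H_0=0$ on
$\{|T|\le r\}$. Let $H=\chi(H_0)$, where $\chi(0)=0$ and
$\chi'(a)=(1-2a/D^2)_+$. Then $|\nabla H|\le D$, $H=0$ on $\{|T|\le r\}$, and
$H=D^2/4$ on $\{|T|\ge r+D\}$.

Write $\omega=\chi'(H_0)\in[0,1]$, $U=T_{r+D}$ and $V=(1-\omega)U+\omega T_r$.
Then $\nabla H=U-V$ and $|U|,|V|\le r+D$. On every line parallel to $e_i$ we
have, almost everywhere, $\partial_iU_i\in[0,1]$ and
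\[
 \partial_iV_i=(1-\omega)\partial_iU_i+\omega\,\partial_i(T_r)_i
 +\frac2{D^2}(\partial_iH_0)^2\,\mathbf 1_{\{H_0<D^2/2\}}\in[0,3].
\]
Thus, for $|\theta|\le1/K$, Lemma~\ref{l:ent} applies to $\theta H$ as a
function of each coordinate, with $\epsilon=3|\theta|$. By the subadditivity of
entropy \cite[Theorem 4.10]{BLM},
\[
 \Ent\big(e^{\theta H(\vZ)}\big)
 \le C\theta^2\left(D^2+2\alpha(r+D)^2+9n\gamma\right)\E e^{\theta H(\vZ)}
 \le C_1K^2k\,\theta^2\,\E e^{\theta H(\vZ)},
\]
where $C_1$ is an absolute constant independent of $K$. Here we used
$(r+D)^2\le8K^2(R^2+k)$. The Herbst argument gives
$\log\E e^{\theta(H-\E H)}\le C_1K^2k\theta^2$ for $|\theta|\le1/K$. Taking
$\theta=\pm1/K$, we get
\[
 \Pro(H=0)\,\Pro(H=D^2/4)\le e^{-Kk/4}\,\E e^{-H/K}\,\E e^{H/K}
 \le e^{2C_1k-Kk/4}.
\]
For $K=8C_1+200$, this is $e^{-50k}\le\delta$.
\end{proof}

Removing the truncation, we arrive at the first main result.

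\begin{theorem}\label{th:upper}
There is an absolute constant $C$ such that the following holds for every law
$\mu$ and all $n\ge1$, $R\ge0$, $\delta\in(0,1)$. Let $\cE$ be the prediction
error of any estimator \eqref{eq:est}, or let $\cE=|T(\vxi)|$ for a proximal
map $T$.
\begin{itemize}
\item[(i)] If $\Pro(\cE\le R)\ge1/2$, then
$\Pro\big(\cE>R+C\Delta(R,\delta)\big)\le C\delta$.
\item[(ii)] If $\Pro(\cE\ge R)\ge1/2$, then
$\Pro\big(\cE<R-C\Delta(R,\delta)\big)\le C\delta$.
\end{itemize}
Both bounds remain true with $M(\delta)+\sqrt{RM(\delta)}$ in place of
$\Delta(R,\delta)$.
\end{theorem}
\begin{proof}
Write $\cE=|T(\vxi)|$ and let $B>\Delta$. With probability at least $1-\delta$
we have $|T(\vxi)-T(\vZ)|\le W_n\le B$. In case (i), it follows that
$\Pro(|T(\vZ)|\le R+B)\ge1/4$. Proposition~\ref{p:two} with $r=R+B$ then gives
$\Pro(\cE>R+(K+2)B)\le5\delta$. In case (ii), $\Pro(|T(\vZ)|\ge R-B)\ge1/4$,
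and the choice $r=R-(K+1)B$ gives $\Pro(\cE<R-(K+2)B)\le5\delta$; this is
trivial if $r<0$. Now let $B\downarrow\Delta$. The last claim follows from
\eqref{eq:GM}.
\end{proof}

\section{The bound is optimal for every noise distribution}\label{s:lower}

Throughout this section, $\delta'=\delta/C_0$ for a sufficiently large absolute
constant $C_0$, and $d=\cD(R,\delta')$. We bound $M$ and $\Gamma$ by multiples
of $d$, by testing \eqref{eq:D} on suitable proximal maps.

\begin{proposition}\label{p:M}
For all $m\le n$ we have $\Pro(W_m>200d)\le50\delta'$. In particular,
$M\le200d$.
\end{proposition}
\begin{proof}
The proximal maps $T(z)=\pm(R+(\pm z_1)_+)e_1$ show that
\begin{equation}\label{eq:one}
 \Pro(\pm\xi_1>d)\le\delta'.
\end{equation}
Let $\rho$ be a convex $1$-Lipschitz function, and let $r$ be the smallest
number such that $\Pro(\rho(\vxi)\le r)\ge3/4$. By \eqref{eq:one}, the convex
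set $A=\{z:\rho(z)+2z_1\le r+2d\}$ has probability at least $1/2$. Denote by
$P_A$ the projection on $A$. The map $T(z)=Re_1+z-P_A(z)$ is proximal, and
$|T|=R$ on $A$. For $z\notin A$ we have $z-P_A(z)=a(\nu+2e_1)$, where $a>0$ and
$\nu$ is a subgradient of $\rho$, so that $|\nu|\le1$. The first coordinate of
this vector is at least a third of its norm. Thus
\[
 |T(z)|\ge R+\dist(z,A)/3\ge R+(\rho(z)+2z_1-r-2d)/9 .
\]
The definition of $d$ and \eqref{eq:one} now yield
\begin{equation}\label{eq:cvx}
 \Pro(\rho(\vxi)>r+13d)\le2\delta'.
\end{equation}

Take $\rho(z)^2=\sum_{i\le m}(z_i-t_m^+)_+^2$. The negative tail is treated in
the same way, so it suffices to show that $\Pro(\rho(\vxi)>100d)\le25\delta'$.
For $m<25$ this follows from \eqref{eq:one}, and for $r=0$ from
\eqref{eq:cvx}. Let $m\ge25$ and $r>0$.

Set $q=\Pro(\xi_1>t_m^+)\le\min(1/2,k/m)$. The variable $\rho(\vxi)^2$ is
distributed as $Y_1+\dots+Y_N$, where the $Y_i$ are positive and i.i.d., and
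$N$ is an independent binomial $(m,q)$ variable. Let
$\ell=\lfloor\min(8mq,3m/4)\rfloor$. By Markov's and Hoeffding's inequalities,
$\Pro(N>\ell)\le1/8$. Since $\Pro(\rho(\vxi)\ge r)\ge1/4$, we get $\ell\ge1$
and
\[
 \Pro(Y_1+\dots+Y_\ell\ge r^2)\ge\tfrac18,\qquad\text{hence}\qquad
 \Pro(Y_1+\dots+Y_{\lceil\ell/3\rceil}\ge r^2/3)\ge\tfrac1{24}.
\]
The integer $j=\ell+\lceil\ell/3\rceil$ is at most $\min(m,16mq)$. Therefore
\[
 \Pro(N=j)\ge(mq/j)^j(1-q)^m\ge16^{-16k}e^{-2k}\ge e^{-47k}.
\]
By independence and \eqref{eq:k},
$\Pro(\rho(\vxi)^2\ge4r^2/3)\ge e^{-47k}/192>2\delta'$. Comparison with
\eqref{eq:cvx} gives $2r/\sqrt3\le r+13d$, so $r\le85d$. One more application
of \eqref{eq:cvx} completes the proof.
\end{proof}

For the Hardy term, we construct an estimator that switches between two
coordinatewise rules. Part (i) of the next lemma is the known extension theorem
for smooth convex functions \cite{AM,THG}; its short proof is included.

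\begin{lemma}\label{l:glue}
(i) Let $A\subset\R^n$ be nonempty, and let $\phi:A\to\R$ and $g:A\to\R^n$
satisfy
\begin{equation}\label{eq:interp}
 \phi(y)\ge\phi(z)+\langle g(z),y-z\rangle+\tfrac12|g(y)-g(z)|^2,
 \qquad y,z\in A .
\end{equation}
Then some proximal map coincides with $g$ on $A$.

(ii) Let $\phi_0,\phi_1$ be convex functions on $\R^n$ with $\frac12$-Lipschitz
gradients $g_0,g_1$. Let $A_0,A_1$ be disjoint sets such that
$\phi_j-\phi_{1-j}\ge|g_0-g_1|^2$ on $A_j$. Then some proximal map coincides
with $g_j$ on $A_j$ for $j=0,1$.
\end{lemma}
\begin{proof}
(i) Let $G(u)=\sup_{y\in A}(\langle y-g(y),u\rangle+|g(y)|^2/2-\phi(y))$.
Condition \eqref{eq:interp} says that for $u=g(z)$ the supremum is attained at
$y=z$. Hence $z-g(z)\in\partial G(g(z))$, which means that the proximal map of
$G$ sends $z$ to $g(z)$.

(ii) Set $\phi=\phi_j$ and $g=g_j$ on $A_j$. For $z\in A_j$ and
$y\in A_0\cup A_1$, we use the assumption and then the standard lower bound for
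a convex function with $\frac12$-Lipschitz gradient:
\begin{align*}
 \phi(y)&\ge\phi_j(y)+|g(y)-g_j(y)|^2\\
 &\ge\phi(z)+\langle g(z),y-z\rangle+|g_j(y)-g(z)|^2+|g(y)-g_j(y)|^2 .
\end{align*}
This implies \eqref{eq:interp}.
\end{proof}

We also use Kolmogorov's converse exponential inequality
\cite[Lemma 8.1]{LT}. It provides absolute constants $K_1\ge4$ and
$\epsilon_1>0$ with the following property. If $S$ is a sum of independent
centered variables bounded by $a$ in absolute value, and $s^2=\E S^2>0$, then
\begin{equation}\label{eq:kolm}
 \Pro(S>t)\ge e^{-t^2/s^2}\qquad\text{whenever }t\ge K_1s
 \text{ and }ta\le\epsilon_1s^2 .
\end{equation}

\begin{proposition}\label{p:G}
We have $\Gamma\le Cd$.
\end{proposition}
\begin{proof}
We will choose a large absolute constant $L\ge1$ that depends only on $K_1$.
Set $\eta=1/(404L^2)$, and let $b\le\eta L$ be a small positive absolute
constant. Suppose that $\Gamma>200d/b$. After rescaling,
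$200d/b<\sqrt k<\Gamma$. By Proposition~\ref{p:M}, $M<b\sqrt k$, so
Lemma~\ref{l:tail} applies with this $b$. In particular, \eqref{eq:GM} forces
$R\ge\sqrt k$.

Inequality \eqref{eq:hardy} fails for $D=\sqrt k$ and some $w$. Write $h=h_w$
and $v=v_w$. Multiplying $w$ by a constant, we obtain
\begin{equation}\label{eq:w}
 n\E h(Z)^2=k,\qquad n\E w(Z)^2\le k,\qquad n\E v(Z)^2\le2R^2,\qquad
 \|w'\|_\infty\le1 .
\end{equation}
As $Z$ is not identically zero, we have $n>2k$.

\emph{Step 1: $w\le2$ and $|h|\le3\sqrt b$ on $J_n$.}
By symmetry and continuity, it suffices to consider $0\le z<t_n^+$. Then
$\Pro(Z>z)>k/n$, and $\Pro(z<Z\le z+b)\ge k/(2n)$ by \eqref{eq:tail}. Hence
$w\le\sqrt2$ somewhere on $[z,z+b]$, and $w(z)\le2$. This also gives the bound
on $h(z)$ if $z\le\sqrt b$. Otherwise, \eqref{eq:tail} with $y=1/\sqrt b$ gives
$\Pro(Z>z-\sqrt b)\ge e^{4y}k/n$. Since $h$ is nondecreasing, \eqref{eq:w}
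implies $h(z-\sqrt b)\le e^{-2y}\le\sqrt b$. Thus $h(z)\le3\sqrt b$.

\emph{Step 2: two events.}
For $z\in\R^n$ define
\[
 S(z)=\sum_{i=2}^n\big(h(z_i)-\E h(Z)\big),\qquad
 \vw(z)=(w(z_i))_{i\ge2},\qquad\vv(z)=(v(z_i))_{i\ge2}.
\]
In this step, probabilities refer to $z=\vZ$. Since $0$ is a median of $h(Z)$,
we have $(\E h(Z))^2\le\E h(Z)^2/2$, so $k/4\le\E S^2\le k$. The summands of
$S$ are bounded by $6\sqrt b$. For $b$ small enough, \eqref{eq:kolm} applies
with $t=K_1\sqrt k+k$ and gives
\[
 \Pro(S>t)\ge c_1e^{-8k},\qquad c_1=e^{-8K_1^2}.
\]
Step 1 and \eqref{eq:w} imply $\E e^{|\vw|^2/4}\le e^k$, so that
$\Pro(|\vw|>L\sqrt k)\le e^{k-L^2k/4}$.

Put $r^2=\E|\vv|^2\le2R^2$. We have $v(Z)^2\le2\big|\int_0^Z|v|\big|$, and thus
$\E v(Z)^4\le8b^2\E v(Z)^2\le\E v(Z)^2$ by \eqref{eq:mono}. We apply
Chebyshev's inequality, and the bound
$\Pro(\sum(Y_i-\E Y_i)\le-a)\le\exp(-a^2/(2\sum\E Y_i^2))$ for independent
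$Y_i\ge0$. They give
\[
 \Pro(|\vv|>r+L\sqrt k)\le\frac1{4L^2},\qquad
 \Pro(|\vv|<r-L\sqrt k)\le e^{-L^2k/2}.
\]
Consider the disjoint sets
\begin{align*}
 A_0&=\{|z_1|\le b,\ S\le4\sqrt k,\ |\vw|\le L\sqrt k,\ |\vv|\le r+L\sqrt k\},\\
 A_1&=\{|z_1|\le b,\ S>t,\ |\vw|\le L\sqrt k,\ |\vv|\ge r-L\sqrt k\}.
\end{align*}
The variable $Z_1$ is independent of $(S,\vv,\vw)$, and
$\Pro(|Z_1|>b)\le e^{-4}$. For $L$ large enough, we therefore have
\[
 \Pro(\vZ\in A_0)\ge3/4,\qquad\Pro(\vZ\in A_1)\ge c_1e^{-8k}/2 .
\]

\emph{Step 3: the estimator.}
Let $\tau=10\eta L\sqrt k$, $R'=R-\tau/5$ and $a=(R'^2-\eta^2r^2)^{1/2}$. Since
$\tau\le R$ and $\eta r\le R/4$, we have $a\ge0.9R'$. Define
\[
 \phi_0(z)=az_1+\eta\sum_{i=2}^n\int_0^{z_i}v,\qquad
 \phi_1(z)=\phi_0(z)+\tau z_1+\eta\big(S(z)-t+k/2\big).
\]
The gradients are $g_0=(a,\eta\vv)$ and $g_1=(a+\tau,\eta(\vv+\vw))$. The
derivatives of $v$ and $v+w$ lie in $[0,2]$, so both functions are convex with
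$\frac12$-Lipschitz gradients. On $A_j$,
\[
 \phi_j-\phi_{1-j}\ge\eta k/2-\tau b\ge\eta k/4=101\eta^2L^2k\ge|g_0-g_1|^2 .
\]
Let $T$ be the proximal map given by Lemma~\ref{l:glue}(ii). On $A_0$ we have
$|T|\le R'+\tau/10=R-\tau/10$. On $A_1$,
\[
 |T|\ge\big((a+\tau)^2+\eta^2r^2\big)^{1/2}-\tau/5
 \ge R'+0.9\tau-\tau/5=R+\tau/2 .
\]
By Proposition~\ref{p:M}, $|T(\vxi)-T(\vZ)|\le200d\le b\sqrt k\le\tau/10$ with
probability at least $1-50\delta'$. For $C_0$ large enough, we conclude that
\[
 \Pro(|T(\vxi)|\le R)\ge1/2,\qquad
 \Pro(|T(\vxi)|\ge R+0.4\tau)\ge c_1e^{-8k}/2-50\delta'>\delta'.
\]
Since $0.4\tau>d$, this contradicts the definition of $d$.
\end{proof}

Propositions~\ref{p:M} and~\ref{p:G} prove the second half of \eqref{eq:main}.

\begin{theorem}\label{th:lower}
There is an absolute constant $C$ such that
$\Delta(R,\delta)\le C\,\cD(R,\delta/C)$ for every law $\mu$ and all $n\ge1$,
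$R\ge0$, $\delta\in(0,1)$.
\end{theorem}

\section{Application to bounded and subgaussian noise}\label{s:sub}

We now evaluate $\Delta$ for the two most common classes of non-Gaussian noise.
By scaling, we take the noise level equal to one.

\begin{theorem}\label{th:sub}
Let $1\le x\le n$, $R\ge0$ and $s=\min(R^2,n)$.
\begin{itemize}
\item[(i)] If $|\xi_1|\le1$, then
$\cD(R,e^{-x})\le C\big(\sqrt x+(xs)^{1/4}\big)$.
\item[(ii)] If $\E e^{\xi_1^2}\le2$, then
\[
 \cD(R,e^{-x})\le C\left(\Big(x\log\frac{en}x\Big)^{1/2}
 +\Big(xs\log\frac{en}s\Big)^{1/4}\right),
\]
where the last term is $0$ for $s=0$.
\end{itemize}
If $x$ exceeds an absolute constant, the reverse inequalities hold with $c$ in
place of $C$: in (i) for Rademacher noise, and in (ii) for a symmetric law on
at most three points that depends on $n,R,x$.
\end{theorem}

For $R^2\le n$, the upper bound in (i) is what Chatterjee's method gives when
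combined with Talagrand's convex concentration inequality, cf.\
\cite{Chatterjee,KRG}; the new point is its optimality. The case $R=0$ of (ii)
corresponds to the theorem of Huang and Tikhomirov \cite{HT}, whose lower bound
also uses sparse variables.

\begin{proof}
By \eqref{eq:main}, it suffices to estimate $\Delta$ when $k$ is of order $x$.
For the upper bounds we may assume that $\delta\le e^{-50}$, and that the
median is $0$, since centering changes the noise level by at most a constant
factor.

The number $N_m$ of indices $i\le m$ with $\xi_i\notin J_m$ satisfies
$\E e^{N_m}\le e^{4k}$. In case (i), $W_m^2\le N_m$, so $M\le C\sqrt k$. In case
(ii), put $\ell=\log(e+n/k)$. Then
$W_m^2\le\ell N_m+\sum_{i\le n}(\xi_i^2-\ell)_+$ and
$\E e^{(\xi_i^2-\ell)_+}\le1+2k/n$. Markov's inequality gives
$M\le C\sqrt{k\ell}$.

To bound $\Gamma$, note that
\begin{equation}\label{eq:taylor}
 |h_w(z)|\le|z|\,w(0)+z^2\|w'\|_\infty .
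\end{equation}
Since $w(0)\le w(Z)+|Z|\,\|w'\|_\infty$, we have
$\E h_w(Z)^2\le C(\E w(Z)^2+\|w'\|_\infty^2)$ in both cases. Hence
$\Gamma\le C(\sqrt k+(kn)^{1/4})$. Together with \eqref{eq:GM}, this proves (i),
and also (ii) unless $k<R^2<n$. In that range let $a^2=2\log(en/s)$, so that
$\E[Z^4;|Z|>a]\le Cs/n$. Use $|h_w(z)|\le a(w(z)+|v_w(z)|)$ for $|z|\le a$. For
$|z|>a$, use \eqref{eq:taylor} and $w(0)\le w(Z)+|v_w(Z)|$. We obtain
\[
 \E h_w(Z)^2\le Ca^2\big(\E w(Z)^2+\E v_w(Z)^2\big)
 +C\frac sn\|w'\|_\infty^2 .
\]
Thus $\Gamma\le C(a\sqrt k+(ksa^2)^{1/4})$, which completes the proof of (ii).

For the lower bounds we take $\delta=Ce^{-x}$, so that $\delta<1/2$ and $2k<n$.
For Rademacher noise, $M=\sqrt{2k}$ and $Z=\xi_1$. The function
$w=\dist(\cdot,\{-1,1\})$ in \eqref{eq:hardy} gives $\Gamma^4\ge ks/8$.

In case (ii), let $\xi_1$ take each of the values $\pm a$ with probability
$q/2$, and be $0$ otherwise, where $a^2=\log(1+1/q)$. Then
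$\E e^{\xi_1^2}=2$. If $q=k/n$, then $W_n^2/a^2$ is binomial with median $k$,
so $M\ge a\sqrt k$. This gives the first term, which dominates when $s\le2k$.
If $s>2k$ and $q=s/n$, then $Z=\xi_1$. The function
$w=\dist(\cdot,\{0,\pm a\})$ in \eqref{eq:hardy} gives
$kqa^4/16\le\Gamma^4(a^2+1)/n$. Thus $\Gamma^4\ge cksa^2$, which gives the
second term. It remains to choose the law that corresponds to the larger term.
\end{proof}

\section{Application to LASSO}\label{s:lasso}

Let $F(\beta)=\lambda|\beta|_1$. For $S\subset\{1,\dots,p\}$, let $\kappa(S)$ be
the infimum of $\|\X u\|/|u|$ over all $u\ne0$ with $|u_{S^c}|_1\le3|u_S|_1$.
Define $r\ge0$ by
\[
 r^2=\inf_{\beta\in\R^p}\left(\|\X\beta-\vf\|^2
 +\frac{9\lambda^2|S_\beta|}{4\kappa^2(S_\beta)}\right),
\]
where $S_\beta$ is the support of $\beta$. By \cite[Proposition 4]{BT},
$\|\X\hat\beta-\vf\|\le r$ on the event
$\{|\X^T\vxi|_\infty\le n\lambda/2\}$. Theorem~\ref{th:upper} therefore gives
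an oracle inequality at all confidence levels, with one tuning parameter and no
assumption on $\mu$.

\begin{corollary}
If $\Pro(|\X^T\vxi|_\infty\le n\lambda/2)\ge1/2$, then for all
$\delta\in(0,1)$, with probability at least $1-C\delta$,
\[
 \|\X\hat\beta-\vf\|\le r+\frac{C\,\Delta(r\sqrt n,\delta)}{\sqrt n}.
\]
\end{corollary}

The deterministic bounds of \cite{BT} for the group LASSO and SLOPE can be used
in the same way. For subgaussian noise, oracle inequalities at all levels for
the LASSO and SLOPE were obtained in \cite{BLT} by arguments specific to these
estimators.

We now show that the large fluctuations of Theorem~\ref{th:sub}(i) occur for
the LASSO itself, with a suitable design and a small tuning parameter. It is
classical that a Lipschitz function on the discrete cube can fluctuate at the
scale $n^{1/4}$, see \cite{HT}; the point is that a prediction error can.

Let $n=p=N+1$ with $N\ge256$, index the coordinates by $0,\dots,N$, and let the
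noise be Rademacher. Put $\epsilon=N^{-1/4}/2$ and
$u=e_0+\epsilon\sum_{i=1}^Ne_i$. Let $\X$ have the columns
$u/(2\sqrt N),e_1,\dots,e_N$, and take $\lambda=1/(2n)$ and
$\vf=Nu+\sqrt Ne_0$. With $S=\sum_{i=1}^N\xi_i$ and $t=\xi_0+\epsilon S/2$,
define
\[
 \hat\beta_0=2\sqrt N(N+t),\qquad
 \hat\beta_i=\xi_i/2-\epsilon t,\quad i=1,\dots,N .
\]
A direct computation gives
$\X^T(\vy-\X\hat\beta)=\frac12(1,\xi_1,\dots,\xi_N)^T$. On the event
$\{|S|\le3\sqrt N\}$ we have $\epsilon|t|\le1/2$, so $\hat\beta_0>0$ and
$\hat\beta_i\xi_i\ge0$. These are the optimality conditions of the LASSO. On
this event, therefore,
\[
 \cE=\big((\sqrt N-t)^2+N/4\big)^{1/2}
 =\frac{\sqrt{5N}}2-\frac{N^{1/4}}{2\sqrt5}\cdot\frac S{\sqrt N}+O(1).
\]
By the central limit theorem, $\|\X\hat\beta-\vf\|$ fluctuates at the scale
$n^{-1/4}$. Under Gaussian noise the scale is at most $n^{-1/2}$.

\section{Generalizations and extensions}

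The two ends of the range of $R$ give results on product measures that do not
involve estimation. The zero set $A$ of a proximal map is closed and convex,
and $|T|\le\dist(\cdot,A)$, with equality for $T(z)=z-P_A(z)$. Thus
$\cD(0,\delta)$ is the smallest $D$ such that
$\Pro(\dist(\vxi,A)>D)\le\delta$ for all closed convex sets $A$ of probability
at least $1/2$. By \eqref{eq:main} and \eqref{eq:GM}, it is of order
$M(\delta)$, up to a constant factor in $\delta$.

Let $\cL(\delta)$ be the same quantity for all Borel sets $A$. Let
$\Delta(\infty,\delta)=\sup_R\Delta(R,\delta)$; this amounts to deleting the
middle term on the right hand side of \eqref{eq:hardy}.

\begin{theorem}\label{th:lip}
For every law $\mu$ and all $n\ge1$, $\delta\in(0,1)$,
\[
 C^{-1}\cL(C\delta)\le\Delta(\infty,\delta)\le C\cL(\delta/C).
\]
\end{theorem}
\begin{proof}
Since $|T|$ is $1$-Lipschitz, $\cD(R,\delta)\le\cL(\delta)$, and the second
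inequality follows from Theorem~\ref{th:lower}. For the first, let $C_2$ be the
constant of Theorem~\ref{th:upper}. We may assume that $(C_2+1)\delta<1/2$.
Take $B>\Delta(\infty,\delta)$ and $\tau=(2C_2+2)B$. Given a set $A$ of
probability at least $1/2$, put
\[
 A_0=\{z\in A:|z_1|\le B\},\qquad A_1=\{z:\dist(z,A)>10\tau,\ |z_1|\le B\}.
\]
On $A_j$ define $\phi(z)=|z|^2/4+j\tau z_1$ and $g(z)=z/2+j\tau e_1$. Condition
\eqref{eq:interp} is clear for two points of the same set. For points of
different sets, $|y-z|\ge10\tau$ and
\[
 \phi(y)-\phi(z)-\langle g(z),y-z\rangle\ge|y-z|^2/4-\tau^2
 \ge\tfrac12(|y-z|/2+\tau)^2 .
\]
So $g$ extends to a proximal map $T$. Its first coordinate $T^{(1)}$ is at most
$B/2$ on $A_0$ and at least $\tau-B/2$ on $A_1$.

By Theorem~\ref{th:upper}, for each $a$ the variable $|ae_1+T(\vxi)|-a$ lies in
some interval of length $2C_2B$ with probability at least $1-2C_2\delta$, each
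side contributing at most $C_2\delta$. This variable tends to $T^{(1)}(\vxi)$
as $a\to\infty$, and $\tau-B>2C_2B$. Hence $A_0$ or $A_1$ has probability at
most $C_2\delta$. As $W_1=|\xi_1|$, we have $\Pro(|\xi_1|>B)\le\delta$, so this
set is not $A_0$. Therefore $\Pro(\dist(\vxi,A)>10\tau)\le(C_2+1)\delta$.
\end{proof}

Recall that $\mu$ satisfies Talagrand's inequality $\mathbf T_2$ if there is a
constant $C_\mu$ such that, for every probability measure $\nu$, the squared
quadratic Wasserstein distance between $\nu$ and $\mu$ is at most $C_\mu$ times
the relative entropy of $\nu$ with respect to $\mu$. Gozlan \cite{Gozlan09}
proved that this holds if and only if $\cL(e^{-x})\le\sigma\sqrt x$ for some
$\sigma<\infty$ and all $n$ and $x\ge1$. Theorems~\ref{th:lower}
and~\ref{th:lip} give $\cL(C\delta)\le C\sup_R\cD(R,\delta/C)$, while
$\cD\le\cL$. This identifies the laws for which the theorem of Bellec and
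Tsybakov keeps its Gaussian form.

\begin{corollary}
There exists $\sigma<\infty$ such that $\cD(R,e^{-x})\le\sigma\sqrt x$ for all
$n\ge1$, $R\ge0$ and $x\ge1$ if and only if $\mu$ satisfies $\mathbf T_2$.
\end{corollary}

\end{document}
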